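\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rs}{R^{\bigstar}}

\begin{document}

\title{FFRT hypersurfaces and simple singularities}
\author{Claude}
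\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper decides when the hypersurface $f+uv=0$ has finite $F$-representation type (FFRT) for several classes of power series $f$. If $f$ has an isolated singularity of corank at most three and the characteristic is large, this happens exactly when $f$ is of type ADE. In two variables we give a sharp bound on the characteristic. We also settle the case of diagonal $f$ in every dimension and every odd characteristic, and we show that in odd characteristic the cone over a smooth cubic surface never has FFRT. The main method is a bound on the poles of differential operators along exceptional curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian ring of prime characteristic $p$. Restricting scalars along the $e$-th power of the Frobenius map turns an $A$-module $M$ into a module $F^e_*M$, on which $a\in A$ acts as $a^{p^e}$ acts on $M$. We ask for which hypersurfaces $A$ the modules $F^e_*A$ are built from finitely many pieces.

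Following Smith and Van den Bergh \cite{SV}, one says that $A$ has \emph{finite $F$-representation type} (FFRT) if all the $F^e_*A$ are direct sums of copies of finitely many finitely generated modules. The property has strong consequences for Hilbert--Kunz multiplicities \cite{Sei}, tight closure \cite{Yao} and local cohomology \cite{TT}. It holds for rings of finite CM type. It fails for cones over curves of positive genus \cite{SV}, and for normal graded surface singularities that are not log terminal and have orbifold weights prime to $p$ (Hara and Ohkawa \cite{HO}). It also fails for cones over many non-Fano varieties (Mallory \cite{Mal23}), and for a strongly $F$-regular hypersurface of large dimension (\cite{SS}, \cite[Remark 3.4]{TT}).

Let $S=K[\![x_1,\dots,x_n]\!]$ have maximal ideal $\m$, let $0\ne f\in\m^2$, and put $\Rs=S[\![u,v]\!]/(f+uv)$. For $K$ algebraically closed and $p>2$, Alhazmy and Katzman \cite[Section 5]{AK} proved that $\Rs$ has FFRT if and only if the modules $F^e_*(S/f^kS)$, $1\le k<p^e$, have finitely many indecomposable summands altogether. They verified this condition for monomials. Our aim is to replace it by an explicit condition on $f$.

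In section \ref{S:presentation} we remove the hypotheses on $K$ and $p$ from their criterion. Our principal tool is developed in section \ref{S:operators}. It is a maximum principle for differential operators on a resolution of a surface singularity, and it extends the theorem of Hara and Ohkawa to singularities without a grading and to pairs. In section \ref{S:main} we deduce the main result, Theorem \ref{T:main}. If $f$ has an isolated singularity whose Hessian has corank at most three, and $p$ is large in terms of the Tjurina number of $f$, then
\[
\Rs\text{ has FFRT}\iff \Rs\text{ has finite CM type}\iff f\text{ is of type ADE}.
\]
The odd primes that we exclude can be read off a resolution graph. For $n=2$ it is enough that $p>\delta(f)+1$, where $\delta$ is the delta invariant, and this bound is sharp for every $p\ge7$. In particular FFRT fails for some strongly $F$-regular hypersurfaces of dimension three, the least possible dimension.

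The last two sections go beyond corank three. In section \ref{S:diagonal} we determine, for all $n$ and all odd $p$, the diagonal $f$ for which $\Rs$ has FFRT. In section \ref{S:cubic} we prove that for odd $p$ the anticanonical ring of a del Pezzo surface of degree at most four does not have FFRT. This question was left open in \cite[Section 1]{Mal23}, even for the Fermat cubic surface. We do not prove the displayed equivalence for arbitrary $f$ of corank four or more.

Throughout, $K$ is a field of characteristic $p>0$, and it is algebraically closed except in Proposition \ref{P:criterion}. Rings are Noetherian and $F$-finite, modules are finitely generated, and $q=p^e$ with $e\ge1$.

\section{Families of finite type and simple singularities}
\label{S:prelim}

This section collects terminology and known facts.

\begin{definition}
A family of objects of an additive category has \emph{finite type} if there are finitely many objects such that each member of the family is a finite direct sum of copies of them.
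\end{definition}

Additive functors preserve finite type. In a Krull--Schmidt category finite type also passes to direct summands. This applies to modules over a complete local ring, to pairs consisting of such a module and a submodule, and to coherent sheaves on a projective variety.

The next lemma adapts Shibuta's argument for Frobenius sandwiches \cite{Shi}.

\begin{lemma}\label{L:insep}
Let $A\subseteq B$ be complete local rings such that $B$ is a finite free $A$-module and $B^{p^s}\subseteq A$ for some $s$. Then $A$ has FFRT if and only if $B$ has FFRT.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $B$. As an $A$-module $F^e_*B$ is $(F^e_*A)^r$, so FFRT descends to $A$. The $B$-module $F^{e+s}_*B$ is obtained from this $A$-module by restricting scalars along the finite map $B\to A$, $b\mapsto b^{p^s}$. This gives the converse.
\end{proof}

Let $p$ be odd. We call $0\neq f\in\m^2$ \emph{simple} if $S/fS$ has finite CM type, that is, finitely many indecomposable maximal Cohen--Macaulay modules. We use the following results.

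\begin{proposition}[\cite{Kno}, \cite{GK}]\label{P:simple}
Let $p$ be odd.
\begin{enumerate}
\item[(a)] The simple singularities are those of type ADE in the lists of \cite{GK}. For $n=1$ every non-zero $f\in\m^2$ is simple.
\item[(b)] If $z$ is a new variable, then $f$ is simple if and only if $f+z^2$ is simple.
\item[(c)] A reduced $f\in\m^2\subset K[\![x,y]\!]$ fails to be simple if and only if $f\in\m^4$, or $f\in(x,y^2)^3$ in some coordinates.
\end{enumerate}
\end{proposition}

\section{The presentation of $F^e_*(\Rs)$ in every characteristic}
\label{S:presentation}

We fix the following notation for the rest of the paper.

\begin{notation}
Let $S=K[\![x_1,\dots,x_n]\!]$ and $0\ne f\in\m$. Put $R=S/fS$ and $\Rs=S[\![u,v]\!]/(f+uv)$. For $1\le k\le q$ let $M_{e,k}$ be the $R$-module $F^e_*(S/f^kS)$.
\end{notation}

The decomposition in the next proof is that of \cite[Section 4]{AK}. The proof does not use Kn\"orrer periodicity, which is why it needs no restriction on $p$.

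\begin{proposition}\label{P:criterion}
Let $K$ be any $F$-finite field. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Rs$ has FFRT;
\item[(b)] the modules $M_{e,k}$, $e\ge1$, $1\le k<q$, have finite type;
\item[(c)] the pairs $F^e_*(f^kS)\subset F^e_*S$, $e\ge1$, $1\le k<q$, have finite type.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ and $\psi$ be the endomorphisms of the free $S$-module $F^e_*S$ induced by $f^k$ and $f^{q-k}$, so that $\phi\psi=f$. Then $\phi$ is a free resolution of $M_{e,k}$ over $S$. Hence it is the direct sum of the minimal resolutions of the indecomposable summands of $M_{e,k}$ and of copies of the identity of $S$. So (b) implies (c).

After changing the sign of $u$ we have $uv=f$ in $\Rs$. Each element of $\Rs$ is uniquely a series $\sum_{i\ge0}a_iu^i+\sum_{i>0}b_iv^i$ with $a_i,b_i\in S$. Give $u$ and $v$ the degrees $1$ and $-1$ in $\Z/q\Z$, and write $\Rs=\bigoplus_{k=0}^{q-1}B_k$ accordingly. Then $F^e_*\Rs=\bigoplus_k F^e_*B_k$, and $F^e_*B_0=F^e_*S\otimes_S\Rs$ is free. For $0<k<q$ the $S[\![u^q,v^q]\!]$-module $B_k$ is generated by $u^k$ and $v^{q-k}$, with relations
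\[
u^q\cdot v^{q-k}=f^{q-k}\cdot u^k,\qquad v^q\cdot u^k=f^k\cdot v^{q-k}.
\]
These generate all relations, since they reduce every element to a series of the above form. Therefore
\[
F^e_*B_k\cong\Cok_{S[\![u,v]\!]}\begin{bmatrix}\psi&-v\\-u&\phi\end{bmatrix}.
\]
As $\psi=f\phi^{-1}$, the right side is an additive functor of $\phi$. So (c) implies (a). Its reduction modulo $(u,v)$ is $M_{e,q-k}\oplus M_{e,k}$, so (a) implies (b).
\end{proof}

The next proposition lets us discard variables. Its proof takes place in the representation ring used by Han and Monsky \cite{HM}.

\begin{proposition}\label{P:discard}
Let $h\in K[y_1,\dots,y_r]$ be weighted homogeneous of degree $d$ prime to $p$, for integer weights $0<w_i<d$. If $S[\![y,u,v]\!]/(f+h+uv)$ has FFRT, then so does $\Rs$.
\end{proposition}

\begin{proof}
Put $J_k=K[T]/(T^k)$, and let $T$ act on tensor products over $K$ as $T\otimes1+1\otimes T$. Let $V=K[y]/(y_1^q,\dots,y_r^q)$ with $T=h$, and let $W=K[u,v]/(u^q,v^q)$ with $T=uv$. For $1\le k\le q$ the element $u^{q-k}$ generates a summand $J_k$ of $W$.

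Let $\zeta$ be a primitive $d$-th root of unity. The automorphism $y_i\mapsto\zeta^{w_i}y_i$ of $V$ commutes with $T$, and its trace is $\prod_i(1-\zeta^{w_i})^{q-1}\ne0$. So one of its eigenspaces has dimension prime to $p$, and $V$ has a summand $J_l$ with $p\nmid l$. Since $J_l$ is self-dual and $l\ne0$ in $K$, the trace map splits $J_1$ off $J_l\otimes J_l$.

Let $1\le m<q$. Then $J_m$ is a summand of $J_l\otimes(J_l\otimes J_m)$. As $T^q$ kills $J_l\otimes J_m$, it is a summand of $J_l\otimes J_k$ for some $k\le q$, and hence of $V\otimes W$. The reduction of $F^e_*\big(S[\![y,u,v]\!]/(f+h+uv)\big)$ modulo $(y,u,v)$ is $F^e_*\big((S\otimes V\otimes W)/(f+T)\big)$. It therefore has the summand $F^e_*\big((S\otimes J_m)/(f+T)\big)=M_{e,m}$. Now apply Proposition \ref{P:criterion}.
\end{proof}

\section{Differential operators on surface singularities}
\label{S:operators}

The purpose of this section is to prove Theorem \ref{T:surface}, an obstruction to finite type in dimension two.

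\begin{notation}\label{N:pair}
Let $A$ be a two-dimensional complete normal local domain with coefficient field $K$ and fraction field $L$. Let $C$ be a reduced divisor on $\Spec A$, possibly zero. If $C\ne0$, assume that $p$ is odd and let $I_e\subset A$ be the ideal of the divisor $\frac{q+1}2C$. If $C=0$, put $I_e=A$. Let $\mathcal D_e$ be the ring of $A^q$-linear maps $P\colon A\to A$ with $P(I_e)\subseteq I_e$. It is the endomorphism ring of the pair $F^e_*I_e\subseteq F^e_*A$. We extend its elements $L^q$-linearly to $L$.
\end{notation}

The exponent $\frac{q+1}{2}$ is suggested by the treatment of $f+z^2$ in \cite[Section 4]{AK}. A graded domain of positive dimension with FFRT has differential operators of negative degree; see \cite[Section 3]{Mal23}, which builds on \cite{SV} and \cite{TT}. The following lemma is a version of this fact for valuations.

\begin{lemma}\label{L:valuation}
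Let $\nu\colon L^\times\to\Z$ be a surjective valuation. Suppose there is an integer $N$ such that $\nu(Pa)\ge\nu(a)-N$ for all $e$, all $P\in\mathcal D_e$ and all $a\in A$. Then the pairs $F^e_*I_e\subseteq F^e_*A$ do not have finite type.
\end{lemma}

\begin{proof}
Suppose that they are direct sums of copies of finitely many pairs, whose ranks add up to $\rho$. Fix $e$ and such a decomposition $A=\bigoplus A_j$ over $A^q$. Mark one summand of each isomorphism type that occurs. Elements whose values are distinct modulo $q$ are linearly independent over $L^q$. So the values of the non-zero elements of the marked summands lie in at most $\rho$ classes modulo $q$.

Let $0\ne a=\sum a_j$. Some $j$ has $\nu(a_j)\le\nu(a)$, and $\nu(a_j)\ge\nu(a)-N$ because the projections lie in $\mathcal D_e$. Let $\theta$ be an isomorphism of pairs from $A_j$ to a marked summand. Both $\theta$ and $\theta^{-1}$ extend by zero to elements of $\mathcal D_e$, so $|\nu(\theta a_j)-\nu(a)|\le2N$. The values $\nu(a)$ meet every class modulo $q$. Hence $q\le(4N+1)\rho$ for all $e$, which is absurd.
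\end{proof}

Let $E$ be a smooth projective curve and let $Q$ be a non-zero $K(E)^q$-linear endomorphism of $K(E)$. Then $Q$ is a differential operator of some order $m<q$. Its symbol $\sigma$ is a non-zero rational section of $T_E^{\otimes m}$, characterized by
\begin{equation}\label{E:symbol}
\sigma(dx^{\otimes m})\,h=\sum_{l=0}^m(-1)^{m-l}\binom ml x^{m-l}Q(x^lh)\qquad(x,h\in K(E)).
\end{equation}

\begin{lemma}\label{L:symbol}
Let $y\in E$ be a closed point and let $b,\gamma\in\mathbb Q$.
\begin{enumerate}
\item[(a)] If $\ord_yQh\ge\ord_yh-\gamma$ for all $h$, then $\ord_y\sigma\ge m-\gamma$.
\item[(b)] Let $w\ge1$ be an integer prime to $p$. Suppose that for all $t\in\Z$ and all $h$,
\[
\ord_yh\ge b+tq/w\quad\Longrightarrow\quad\ord_yQh\ge b+tq/w-\gamma .
\]
Then $\ord_y\sigma\ge m(1-1/w)-\gamma-(\lceil b\rceil-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at $y$. For (a) take $x=\pi$ and $h=1$ in \eqref{E:symbol}.

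For (b) adjoin $s$ with $s^w=\pi$, and extend $\ord_y$ by $\ord_ys=1/w$. This extension is separable, so $Q$ extends to a $K(E)(s)^q$-linear operator with the same order and symbol. The elements $s^{-tq}$, $0\le t<w$, form a basis of $K(E)(s)$ over $K(E)$, and their orders are distinct modulo $\Z$. Thus $\sum s^{-tq}h_t$ has order at least $b$ exactly when $\ord_yh_t\ge b+tq/w$ for all $t$. By hypothesis, $Q$ then takes elements of order at least $b$ to elements of order at least $b-\gamma$. Taking $x=s$ and $h=\pi^{\lceil b\rceil}$ in \eqref{E:symbol} gives $\ord_y\sigma+m(1/w-1)+\lceil b\rceil\ge b-\gamma$.
\end{proof}

\begin{definition}\label{D:tame}
Let $\widetilde Y\to\Spec A$ be the minimal resolution on which the exceptional curves and the strict transform of $C$ form a simple normal crossing divisor $B$. An exceptional curve is a \emph{rupture curve} if it has positive genus or meets the rest of $B$ in at least three points. A \emph{tail} is a connected component of the union of the other exceptional curves that meets the rupture curves in exactly one point. Its \emph{index} is the absolute value of the determinant of its intersection matrix. We call $(A,C)$ \emph{tame} if $p$ divides the index of no tail. We call $(A,C)$ \emph{log terminal} if $(\Spec A,\frac12C)$ is numerically klt.
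\end{definition}

\begin{discussion}\label{D:model}
A tail is a chain of smooth rational curves, which by minimality have self-intersections at most $-2$. One end meets a rupture curve, and the other end may meet the strict transform of $C$. In every characteristic such a chain contracts to a toric singularity whose order is the index of the chain, and transversal curve germs at the two ends become the toric boundary (\cite[Section 2]{LN}, \cite[Section 3.3]{Kol}).

Let $Y$ be obtained from $\widetilde Y$ by contracting all tails, and let $C_Y$ be the strict transform of $C$. The exceptional curves $E$ of $Y\to\Spec A$ are smooth. A point where two of them meet will be called a \emph{crossing}; it is a regular point of $Y$. For a closed point $y\in E$ let $r_y$ be the index of the tail contracted to $y$, and let $r_y=1$ if there is none. There is a prime divisor $G\ne E$ through $y$ such that
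\begin{equation}\label{E:toric}
(E\cdot G)_y=1/r_y,\qquad \operatorname{Cl}(\OO_{Y,y})\cong\Z/r_y\Z\ \text{ is generated by }G .
\end{equation}
If a second exceptional curve or a component of $C_Y$ passes through $y$, we take it as $G$. Put $w_y=\infty$ if $y$ is a crossing, $w_y=2r_y$ if $y\in C_Y$, and $w_y=r_y$ otherwise. Finally put
\[
\kappa(E)=2g(E)-2+\sum_{y\in E}\Big(1-\frac1{w_y}\Big).
\]
\end{discussion}

\begin{lemma}\label{L:kappa}
If $(A,C)$ is not log terminal, then $Y$ has an exceptional curve, and $\kappa(E)\ge0$ for every exceptional curve $E$ of $Y$.
\end{lemma}

\begin{proof}
A toric pair with boundary coefficients less than $1$ is klt. So the exceptional locus of $\widetilde Y$ is neither empty nor a chain without rupture curves. It follows that $Y$ has an exceptional curve, and that each of its non-rupture curves has two crossings and $\kappa=0$.

Let $E$ be a rupture curve. If $g(E)>0$ the claim is clear. Otherwise $E$ has at least three points with $w_y\ge2$. If one of them is a crossing, then $\kappa(E)\ge-2+1+\frac12+\frac12=0$. If none is, then $E$ is the only exceptional curve of $Y$. Let $a$ be its log discrepancy. Adjunction gives
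\[
\kappa(E)=(K_Y+E+\tfrac12C_Y)\cdot E=aE^2 .
\]
If $a>0$, then the crepant pair $(Y,(1-a)E+\frac12C_Y)$ is locally toric with coefficients less than $1$, so $(A,C)$ is log terminal. Hence $a\le0$ and $\kappa(E)\ge0$.
\end{proof}

For a prime divisor $G$ on $Y$ let $\nu_G$ be its valuation. Let $0\ne P\in\mathcal D_e$ and let $E$ be exceptional. Put
\[
z_E=\max_{a\in L^\times}\big(\nu_E(a)-\nu_E(Pa)\big).
\]
This is finite, because the valuation ring of $\nu_E$ is a finite module over its $q$-th powers. We call $Z_P=\sum_Ez_EE$ the \emph{polar divisor} of $P$.

\begin{proposition}\label{P:maximum}
Suppose that $(A,C)$ is tame, and let $\ell$ be the number of tails. If $\kappa(E)\ge0$, then $Z_P\cdot E\ge-\ell$ for all $e$ and all $0\ne P\in\mathcal D_e$.
\end{proposition}

\begin{proof}
Let $L_j=\{\nu_E\ge j\}/\{\nu_E>j\}$, a one-dimensional vector space over $L_0=K(E)$. For $0\ne\alpha\in L_j$ represented by $a\in L$, and for $y\in E$, put
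\[
\ord_y\alpha=\big((\dv a-jE)\cdot E\big)_y\in\tfrac1{r_y}\Z .
\]
This is additive on products and is the usual order on $L_0$, so it does not depend on the choice of $a$. Since $\dv a\cdot E=0$, we have $\sum_y\ord_y\alpha=-jE^2$.

By the definition of $z_E$, there is a $j$ for which $P$ induces a non-zero map $\overline P\colon L_j\to L_{j-z_E}$. We first study $\overline P$ at a point $y\in E$, with $G$ as in \eqref{E:toric}. The integers $c$ for which $jE+cG$ is principal at $y$ form a class modulo $r_y$, and units of $\OO_{E,y}$ lift to units of $\OO_{Y,y}$. Hence every non-zero $\xi\in L_j$ has a representative $a$ with
\[
\dv a=jE+cG\ \text{ near }y,\qquad c=r_y\ord_y\xi .
\]
The operator $P$ preserves the localizations of $A$. So $Pa$ has no pole along a prime divisor through $y$ other than $E$ and $G$, and therefore
\begin{equation}\label{E:ord}
\ord_y\overline P\xi\ge\nu_G(Pa)/r_y .
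\end{equation}

If $y$ is a crossing, then $\nu_G(Pa)\ge c-z_G$, and so
\begin{equation}\label{E:crossing}
\ord_y\overline P\xi\ge\ord_y\xi-z_G .
\end{equation}
Otherwise $G$ is not exceptional. Then $P$ preserves $\{\nu_G\ge0\}$, and by $L^q$-linearity it preserves $\{\nu_G\ge tq\}$ for all $t\in\Z$. If $G\subseteq C_Y$, it also preserves $\{\nu_G\ge\frac{q+1}2\}$, and hence $\{\nu_G\ge tq/2\}$ for all $t\in\Z$. In both cases \eqref{E:ord} gives
\begin{equation}\label{E:other}
\ord_y\xi\ge tq/w_y\quad\Longrightarrow\quad\ord_y\overline P\xi\ge tq/w_y\qquad(t\in\Z).
\end{equation}

Now choose bases $\alpha\in L_j$ and $\beta\in L_{j-z_E}$, and define $Q$ by $\overline P(h\alpha)=Q(h)\beta$. Then $Q$ is non-zero and $K(E)^q$-linear. Let $m$ be its order and $\sigma$ its symbol. Put $\gamma_y=\ord_y\beta-\ord_y\alpha$, so that $\sum_y\gamma_y=z_EE^2$. At a crossing, \eqref{E:crossing} and Lemma \ref{L:symbol}(a) give
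\[
\ord_y\sigma\ge m-\gamma_y-z_G .
\]
At any other point $w_y$ is prime to $p$, by tameness. So \eqref{E:other} and Lemma \ref{L:symbol}(b), with $b=-\ord_y\alpha$, give
\[
\ord_y\sigma\ge m(1-1/w_y)-\gamma_y-\epsilon_y ,
\]
where $0\le\epsilon_y<1$, and $\epsilon_y=0$ if $r_y=1$. Add these inequalities over all $y\in E$. Since $\sum_y\ord_y\sigma=m(2-2g(E))$, we obtain
\[
Z_P\cdot E=z_EE^2+\sum_{\text{crossings}}z_G\ \ge\ m\kappa(E)-\ell\ \ge\ -\ell .\qedhere
\]
\end{proof}

\begin{theorem}\label{T:surface}
If $(A,C)$ is tame and not log terminal, then the pairs $F^e_*I_e\subseteq F^e_*A$ do not have finite type. In particular, a tame normal surface singularity with FFRT is log terminal.
\end{theorem}

\begin{proof}
The intersection matrix of the exceptional curves of $Y$ is negative definite. So there is an exceptional $\mathbb Q$-divisor $W$ with $W\cdot E=-\ell$ for all $E$. By Lemma \ref{L:kappa} and Proposition \ref{P:maximum}, $(Z_P-W)\cdot E\ge0$ for all $E$. The negativity lemma gives $Z_P\le W$. This bound depends on neither $P$ nor $e$, so Lemma \ref{L:valuation} applies to any $\nu_E$.
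\end{proof}

\section{When does FFRT force $f$ to be simple?}
\label{S:main}

In this section $p$ is odd and $f\in\m^2$ has an isolated singularity. That is, the Tjurina number $\tau(f)=\dim_KS/(f,\partial_1f,\dots,\partial_nf)$ is finite.

\begin{notation}\label{N:corank}
By the splitting lemma there are coordinates in which
\[
f=g(x_1,\dots,x_c)+x_{c+1}^2+\dots+x_n^2,\qquad\ord g\ge3 .
\]
The number $c$ is the \emph{corank} of $f$, and $\tau(g)=\tau(f)$ if $c>0$. If $c=2$, let $A=K[\![x_1,x_2]\!]$ and $C=\dv g$. If $c=3$, let $A=K[\![x_1,x_2,x_3]\!]/(g)$ and $C=0$. We call $f$ \emph{tame} if $c\le1$, or if $c\in\{2,3\}$ and this pair $(A,C)$ is tame. For a reduced plane curve $g$ we write $\delta(g)$ for the colength of its local ring in the normalization.
\end{notation}

The next two lemmas give sufficient conditions for tameness.

\begin{lemma}\label{L:delta}
Let $g\in(x,y)^2\subset A=K[\![x,y]\!]$ be reduced and not simple, and let $C=\dv g$. Then every tail of $(A,C)$ has index at most $\delta(g)+1$.
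\end{lemma}

\begin{proof}
Let $\Gamma$ be a tail of index $r$, attached to the rupture curve $E$. Put $\nu=\nu_E$ and $s=\min(\nu(x),\nu(y))$. Let $Y_E$ be obtained by blowing up the successive centres of $\nu$ until $E$ appears. On $Y_E$ the curve $E$ meets at most two other exceptional curves. Since $E$ is a rupture curve, the strict transform of some branch $C_0$ of $C$ meets $E$ away from them. This branch has multiplicity at least $s$. As $\ord g\ge3$, we get
\[
\delta(g)\ge\binom{\ord g}2\ge\ord g\ge s .
\]
We may therefore assume that $r>s$.

The tail $\Gamma$ contains no $(-1)$-curve, so $\widetilde Y\to Y_E$ is an isomorphism near $\Gamma$. Thus $\Gamma$ is one of the at most two connected components of the union of the exceptional curves of $Y_E$ other than $E$. In particular $E$ is not the first exceptional curve. Consider the last centre of $\nu$ that lies on exactly one exceptional curve, and take local coordinates $x',y'$ there in which that curve is $y'=0$. The remaining blow-ups are toric in $x',y'$. The component on the side of $x'=0$ is a possibly empty chain of index $\nu(y')$, and $\nu(y')\le s$ because $y'$ divides $x$ and $y$. So $\Gamma$ is the other component, and the whole exceptional locus of $Y_E$ is a chain.

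Take transversal germs at the two ends of this chain. At the end in $\Gamma$, take the branch of $C$ that meets $\Gamma$, if there is one. These germs blow down to coordinate axes. So we may assume that $\nu$ is the monomial valuation with $\nu(x)=r$ and $\nu(y)=s$, and that $g=y^\epsilon g_1$, where $\epsilon\in\{0,1\}$ and the strict transform of $g_1=0$ misses $\Gamma$. The $\nu$-initial form of $g_1$ then contains a power $x^d$, so $\nu(g_1)=rd$. Since $r>s$, the tangent cone of $g_1$ is $x^d$. If $d\le2$, then $g$ has order at most two or tangent cone $x^2y$, and so it is simple. Hence $d\ge3$. Also $d\ge s$, since $C_0$ is a branch of $g_1=0$.

The preimage in $A$ of the conductor of $C$ has colength $\delta(g)$, and its elements $a$ satisfy the adjoint condition $\nu(a)\ge\nu(g)-(r+s-1)$ \cite{Gor}. Counting the monomials that violate this condition gives
\begin{align*}
\delta(g)&\ge\#\{(i,j)\in\Z_{>0}^2: ri+sj\le rd\}\\
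&\ge\#\{(i,j)\in\Z_{>0}^2: i/3+j/r\le1\}
=\lfloor 2r/3\rfloor+\lfloor r/3\rfloor\ge r-1 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:bounded}
For each $\tau$ there is a number $p_0(\tau)$, independent of $n$ and $K$, such that every $f$ of corank at most three with $\tau(f)\le\tau$ is tame when $p>p_0(\tau)$.
\end{lemma}

\begin{proof}
Let $c\in\{2,3\}$. Up to a unit and a change of coordinates, $g$ is determined by its $2\tau$-jet \cite{GK}, \cite{BGM}. So we may assume that $g$ is a polynomial of degree at most $2\tau$. Such polynomials, of order at least three and Tjurina number at most $\tau$, are parametrized by a scheme $\mathcal T$ of finite type over $\Z$.

Let $\mathcal T'\subseteq\mathcal T$ be an integral subscheme. A simple normal crossing resolution of the pair at its geometric generic point is defined over a finite extension of its function field. It spreads out to such resolutions, all with the same weighted dual graph, at the geometric points of a dense open subset of $\mathcal T'$. By Noetherian induction finitely many graphs suffice for all of $\mathcal T$. Each of them determines the graph of $\widetilde Y$. So only finitely many indices of tails occur, and we take for $p_0(\tau)$ an upper bound for them.
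\end{proof}

\begin{theorem}\label{T:main}
Let $p$ be odd and let $f\in\m^2$ have an isolated singularity of corank $c\le3$. Assume one of the following:
\begin{enumerate}
\item[(i)] $f$ is tame;
\item[(ii)] $c=2$ and $p>\delta(g)+1$;
\item[(iii)] $p>p_0(\tau(f))$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\Rs$ has FFRT;
\item[(b)] $\Rs$ has finite CM type;
\item[(c)] $f$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P:simple}(b) shows that (c) implies (b). The modules $F^e_*\Rs$ are maximal Cohen--Macaulay, so (b) implies (a).

Assume (a), and suppose that $f$ is not simple. Then $c\in\{2,3\}$ and $g$ is not simple. By Lemmas \ref{L:delta} and \ref{L:bounded}, the pair $(A,C)$ is tame in all three cases. Proposition \ref{P:discard} removes the squares, so we may assume that $f=g$.

Let $c=2$. By Proposition \ref{P:simple}(c), either $g\in\m^4$ or $g\in(x,y^2)^3$. The monomial valuation with weights $(1,1)$, respectively $(2,1)$, has log discrepancy at most $2-\frac42=0$, respectively $3-\frac62=0$, for $(\Spec A,\frac12C)$. So $(A,C)$ is not log terminal. By Proposition \ref{P:criterion}(c) with $k=\frac{q+1}2$, the pairs $F^e_*I_e\subset F^e_*A$ have finite type. This contradicts Theorem \ref{T:surface}.

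Let $c=3$. Then $A$ is normal and Gorenstein of multiplicity at least three. It is not log terminal, since Gorenstein log terminal surface singularities are rational double points. By Proposition \ref{P:criterion}(b) with $k=1$, the ring $A$ has FFRT. This again contradicts Theorem \ref{T:surface}.
\end{proof}

\begin{corollary}\label{C:plane}
Let $f\in(x,y)^2\subset K[\![x,y]\!]$ be reduced and let $p>\delta(f)+1$. Then $K[\![x,y,u,v]\!]/(f+uv)$ has FFRT if and only if $f$ is of type ADE.
\end{corollary}

\begin{example}
Let $p$ be odd and let $f$ be a product of $d\ge4$ pairwise non-proportional linear forms in $x,y$. One blow-up resolves $f$ and there are no tails, so $\Rs$ does not have FFRT. Yet $\Rs$ is strongly $F$-regular, since it is Gorenstein and has the toric hyperplane section $uv+x^d=0$. There is no such example in dimension two over $K$. Indeed, strongly $F$-regular surface singularities are linearly reductive quotient singularities \cite{LMM}, and finite direct summands of regular rings have FFRT \cite{SV}.
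\end{example}

\section{The FFRT property of $\Rs$ when $f$ is diagonal}
\label{S:diagonal}

For diagonal $f$ we need no assumption on the corank or on tameness, and the singularity need not be isolated.

\begin{theorem}\label{T:diagonal}
Let $p$ be odd and $f=x_1^{a_1}+\dots+x_n^{a_n}$ with all $a_i\ge2$. Let $b_i$ be the largest divisor of $a_i$ that is prime to $p$. Then $\Rs$ has FFRT if and only if some $b_i$ equals $1$ or
\begin{equation}\label{E:diagonal}
\frac1{b_1}+\dots+\frac1{b_n}>\frac{n-1}2 .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:insep} to the complete subring of $\Rs$ generated by $u$, $v$ and the $x_i^{a_i/b_i}$. This reduces us to the case $a_i=b_i$. If some $b_i=1$, the ring is regular and has FFRT.

Assume that all $b_i\ge2$. Then \eqref{E:diagonal} says that the list of exponents greater than two has at most one entry, or is $(3,3)$, $(3,4)$ or $(3,5)$. In these cases $f$ is simple, so $\Rs$ has FFRT.

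Suppose that \eqref{E:diagonal} fails. By Proposition \ref{P:discard} it is enough to treat
\[
f=x^a+y^b\ \text{ with }\ \tfrac1a+\tfrac1b\le\tfrac12,\qquad f=x^a+y^b+z^d\ \text{ with }\ a,b,d\ge3,
\]
where the exponents are prime to $p$. Neither is simple. Blow up with weights $(b,a)$, respectively $(bd,ad,ab)$. The resulting surface has cyclic quotient singularities whose orders divide the weights, and the tails are the chains that resolve them. So $f$ is tame, and $\Rs$ does not have FFRT by Theorem \ref{T:main}.
\end{proof}

\begin{example}\label{X:sharp}
Let $p\ge7$ and $f=x^3+y^p$. Then $f$ is not simple and $\delta(f)=p-1$, while $\Rs$ has FFRT. So the inequality $p>\delta(f)+1$ in Corollary \ref{C:plane} cannot be weakened to $p\ge\delta(f)+1$ for any $p\ge7$.
\end{example}

\begin{example}
Theorems \ref{T:main} and \ref{T:diagonal} do not extend to $p=2$. Let $f=x^3+y^7$, whose tails have indices $3$ and $7$. Then $R=K[\![t^3,t^7]\!]$. The ring $R'=K[\![t^3,t^5,t^7]\!]$ has finite CM type, being a finite birational extension of the $E_8$ curve, and its squares lie in $R$. For $k\le q/2$ the module $M_{e,k}$ is $F_*$ of a torsion-free $R$-module, so it is a torsion-free $R'$-module. These modules therefore have finite type. For $q/2<k<q$ there is an exact sequence $0\to M_{e,k}\to M_{e,q}\to M_{e,q-k}\to0$ in which $M_{e,q}$ is free. Hence all the $M_{e,k}$ have finite type, and $\Rs$ has FFRT by Proposition \ref{P:criterion}.
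\end{example}

\section{The FFRT property of cones over cubic surfaces}
\label{S:cubic}

The first singularities of corank four to consider are the cones over smooth cubic surfaces. Section \ref{S:operators} does not apply to them. Instead we use a conic bundle to carry Frobenius pushforwards to an elliptic curve, where the following lemma is available.

\begin{lemma}\label{L:elliptic}
Let $Z$ be an elliptic curve, and for each $e$ let $\mathcal V_e$ be a vector bundle of rank two on $Z$. Then the bundles $F^e_*\mathcal V_e$ do not have finite type.
\end{lemma}

\begin{proof}
Let $V$ be an indecomposable summand of $\mathcal V_e$. It is semistable, so its endomorphisms have constant rank and $\dim\End V\le4$. The bundle $F^{e*}F^e_*V$ is filtered by the powers of the ideal of the diagonal, with quotients $V\otimes\omega_Z^j\cong V$ for $0\le j<q$ (cf.\ \cite{JRXY}). Hence
\[
\dim\End F^e_*V=\dim\Hom(F^{e*}F^e_*V,V)\le4q .
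\]
Suppose that all the $F^e_*V$ are sums of copies of finitely many bundles, whose ranks add up to $\rho$. One of these occurs at least $q/\rho$ times in $F^e_*V$. So $q^2/\rho^2\le4q$ for all $e$, which is absurd.
\end{proof}

\begin{theorem}\label{T:delPezzo}
Let $p$ be odd and let $X$ be a smooth del Pezzo surface of degree at most four. Neither the ring $T=\bigoplus_{i\ge0}H^0(X,-iK_X)$ nor its completion at the vertex has FFRT.
\end{theorem}

\begin{proof}
FFRT passes to the completion, so suppose that the completion has FFRT. Put $H=-K_X$, write $q=2m+1$, and let $\mathcal F_e=F^e_*\OO_X((m+1)H)$.

\emph{Step 1: the bundles $\mathcal F_e$ have finite type.}
The graded module $\bigoplus_jH^0(\mathcal F_e(jH))$ is a summand of $F^e_*T$. An indecomposable graded module has indecomposable completion, which determines it up to a shift \cite[Chapter 15]{Yos}. So there are finitely many non-zero bundles $\mathcal N$ such that every indecomposable summand of every $\mathcal F_e$ is a twist $\mathcal N(jH)$. We have $H^0(\mathcal F_e(-H))=0$ and $H^2(\mathcal F_e)=0$. The first vanishing bounds $j$ from above, and the second bounds it from below.

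\emph{Step 2: a functor to an elliptic curve.}
The surface $X$ is the blow-up of $\PP^2$ in at least five points. Projection from one of them is a conic bundle $\pi\colon X\to\PP^1$, and the exceptional curve $B$ over that point is a section. Four further points give exceptional curves $E_1,\dots,E_4$ and four distinct fibres $E_i+E_i'$, where
\[
E_i^2=E_i'^2=-1,\quad E_i\cdot E_i'=H\cdot E_i=H\cdot E_i'=B\cdot E_i'=1,\quad B\cdot E_i=0 .
\]
Put $D=\sum E_i$ and $D'=\sum E_i'$, so that $D+D'=\pi^*\Delta$ for a reduced divisor $\Delta$ of degree four. Choose a point $\infty\notin\Delta$ and a function $h$ with $\dv h=\Delta-4\infty$. Let $\varphi\colon Z\to\PP^1$ be the elliptic curve $w^2=h$. Then $\varphi_*\OO_Z=\OO\oplus\OO(-2\infty)w$.

Given vector bundles $W_0\subseteq W_1\subseteq W_0(\Delta)$ on $\PP^1$, the sheaf
\[
\langle W_0,W_1\rangle=W_0\oplus W_1(-2\infty)w\ \subset\ W_0\otimes K(Z)
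\]
is stable under $\varphi_*\OO_Z$, because $W_1(-4\infty)h=W_1(-\Delta)\subseteq W_0$. We regard it as a vector bundle on $Z$. We thus have an additive functor
\[
\Psi(\mathcal F)=\big\langle\pi_*\mathcal F(-B),\ \pi_*\mathcal F(D-B)\big\rangle
\]
from vector bundles on $X$ to vector bundles on $Z$.

\emph{Step 3: computing $\Psi(\mathcal F_e)$.}
Put $G=(m+1)H-qB+mD$. Then $G\cdot E_i=1$ and $G\cdot E_i'=0$. So $G$ has degree one on the fibres of $\pi$, and
\[
V_0=\pi_*\OO_X(G)\ \subseteq\ V_1=\pi_*\OO_X(G+D)\ \subseteq\ V_0(\Delta)
\]
are bundles of rank two. We have $(G+lD')\cdot E_i'<0$ for $l\ge1$, and $(G+lD)\cdot E_i<0$ for $l\ge2$. Removing these fixed components one at a time gives
\[
\pi_*\OO_X(G+mD')=V_0,\qquad\pi_*\OO_X(G+(m+1)D)=V_1 .
\]
The projection formula and the identity $\pi_*F^e_*=F^e_*\pi_*$ now give
\begin{align*}
\pi_*\mathcal F_e(-B)&=F^e_*\pi_*\OO_X(G-mD)=F^e_*\big(V_0(-m\Delta)\big),\\
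\pi_*\mathcal F_e(D-B)&=F^e_*\pi_*\OO_X(G+(m+1)D)=F^e_*V_1 .
\end{align*}
Under $F^e_*$ the function $w$ acts as $w^q=h^mw$, and we have $\OO(-2q\infty)w^q=\OO(-m\Delta-2\infty)w$. Hence, as $\varphi_*\OO_Z$-modules,
\begin{align*}
\Psi(\mathcal F_e)&\cong F^e_*\big(V_0(-m\Delta)\oplus V_1(-2q\infty)w^q\big)\\
&=F^e_*\big(\langle V_0,V_1\rangle(-m\varphi^*\Delta)\big).
\end{align*}
This is the $e$-th Frobenius pushforward of a bundle of rank two on $Z$. By Step 1 these bundles have finite type, which contradicts Lemma \ref{L:elliptic}.
\end{proof}

Del Pezzo surfaces of degree at least six are toric, so their anticanonical rings have FFRT \cite{SV}. Mallory proved the same in degree five for $p>2$ \cite{Mal22}. This gives the following classification.

\begin{corollary}
In odd characteristic, the anticanonical ring of a smooth del Pezzo surface has FFRT if and only if the degree of the surface is at least five.
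\end{corollary}

\begin{corollary}\label{C:higher}
Let $p$ be odd. Let $f_1(x)$ be the equation of a smooth cubic surface, or a non-simple power series satisfying the hypotheses of Theorem \ref{T:main}. Let $f=f_1(x)$, or $f=f_1(x)+h(y)$ with $h$ as in Proposition \ref{P:discard}. Then $\Rs$ does not have FFRT.
\end{corollary}

\begin{proof}
By Proposition \ref{P:discard} we may assume that $f=f_1$. In the second case apply Theorem \ref{T:main}. In the first case $R$ is the completed anticanonical ring of the surface. So the modules $M_{e,1}=F^e_*R$ do not have finite type, and Proposition \ref{P:criterion} applies.
\end{proof}

\begin{remark}
No singularity of corank at least three is simple. It is therefore natural to expect that $\Rs$ fails to have FFRT for every isolated $f$ of corank at least four, once $p$ is large in terms of $\tau(f)$. Theorem \ref{T:diagonal} and Corollary \ref{C:higher} confirm this for families of every corank. The general case, for instance that of a general cubic form in five or more variables, is not settled here.
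\end{remark}

\end{document}
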